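\documentclass[aps,prd,onecolumn,amsmath,amssymb,a4paper]{revtex4-1}

\begin{document}

\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cI{\mathcal{I}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}

\title{The coefficient of the $\partial^8\cR^4$ divergence in $\cN=8$ supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the $\partial^8\cR^4$ divergence of the $L$-loop four-graviton amplitude of maximal supergravity in $D=2+14/L$, for $L=5,6,7$, as a rational number times the integral of a local vacuum integrand. The number follows from a soft theorem relating consecutive loop orders. The known four- and five-loop divergences are reproduced with no adjustable parameter. At six loops we obtain the divergence as a sum of eight vacuum integrals, and show that integration by parts cannot cancel it. At seven loops in four dimensions the number is $3780$, and the vacuum integrand is fixed by the known four-loop amplitude. We do not evaluate the remaining integrals, so the existence of the seven-loop divergence stays open.
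\end{abstract}

\maketitle

\section{Introduction}

The ultraviolet behaviour of $\cN=8$ supergravity is known by direct calculation through five loops~\cite{BDDPR,Bern3L,Bern4L,Bern5L}. Vanhove~\cite{Vanhove} and Bj\"ornsson and Green~\cite{BG} argued that from four loops on it is governed by the operator $\partial^8\cR^4$, which points to a seven-loop divergence in four dimensions. Supersymmetry and $E_{7(7)}$ exclude an earlier divergence and allow this one~\cite{Beisert,BHSV}. These arguments do not give the coefficient of the operator.

The coefficient has been computed at four and five loops, by reducing the complete integrands to master integrals~\cite{Bern4L,Bern5L}. The answers are short sums of vacuum diagrams with relations between loop orders, and it was asked in~\cite{Bern5L,Review} whether they could be derived directly. To our knowledge the coefficient is not known at any higher order. In this work we give such a derivation, use it to obtain the six-loop divergence, and reduce the seven-loop divergence to four-loop data.

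\section{Leading ultraviolet behaviour of $\cN=8$ amplitudes}

We write the four-point amplitude as
\begin{equation}
\mathfrak M_{4,L}=(\kappa/2)^{2L+2}\,{\bf R}^4\,\cI_L(s,t),\qquad \cI_0=\frac1{stu},
\end{equation}
with $s=-(k_1+k_2)^2$, $t=-(k_1+k_4)^2$ and $u=-s-t$. Loop integrals are Euclidean, with measure $d^D\ell/(2\pi)^D$. Then $\cI_1$ is the sum of the three scalar boxes, and $\cI_2$ is the sum of the planar and non-planar double boxes, with numerator $s^2$ in the $s$-channel. Sewing two factors ${\bf R}^4$ across an $s$-channel two-particle cut gives $s^4{\bf R}^4$~\cite{BDDPR}. At $t=0$, ${\bf R}^4$ is $s^4$ times the identity.

The integrand of $\cI_L$ has degree $-2L-6$ in the momenta. In $D=2+14/L$ its logarithmic divergence is a symmetric polynomial of degree four in $s,t,u$, hence a multiple of $(s^2+t^2+u^2)^2$. For a vacuum integrand $F(\ell_1,\dots,\ell_L)$ of degree $-LD$, we denote by $[F]$ the coefficient of $\log\Lambda$ in its integral. Invariance under linear changes of the loop momenta gives~\cite{BEPZ}
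\begin{equation}\label{ibp}
[\ell_i\cdot\partial_jF]=-D\,\delta_{ij}\,[F].
\end{equation}

Up to an overall sign convention, the known results are~\cite{Bern4L,Bern5L}
\begin{align}
\cI_4\big|_{\log\Lambda}&=\frac{23}{2}\,(s^2+t^2+u^2)^2\Big[\tfrac14V+\tfrac12V'+\tfrac14V''\Big],\label{known4}\\
\cI_5\big|_{\log\Lambda}&=\frac{16\times629}{25}\,(s^2+t^2+u^2)^2\Big[\tfrac1{48}\,{\rm Cube}+\tfrac1{16}\,M_8\Big].\label{known5}
\end{align}
The name of a graph stands for the product of its propagators, and $M_n$ is the M\"obius ladder with $n$ vertices. The graph $V$ is the cube with one line deleted, and $V'$, $V''$ are $M_8$ with a rim line or a rung deleted.

We will construct vacuum integrands $W_L$, with simple propagators and polynomial numerators, such that for $L=5,6,7$
\begin{equation}\label{main}
\cI_L\big|_{\log\Lambda}=P_L\,(s^2+t^2+u^2)^2\,[W_L],\qquad
P_L=\frac{(L-1)(23L-98)(23L^2-105L+98)}{L^2}.
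\end{equation}
Equations (\ref{known4}) and (\ref{known5}) are not used in the derivation.

We assume the usual rules of the unitarity method. An integrand is determined, up to scaleless terms, by its cuts into trees of eleven-dimensional supergravity~\cite{MaxCut}. Self-energies on cut lines are dropped, and a line that returns to the same tree is defined by the supersymmetric forward limit~\cite{CaronHuot}.

For $L\le6$ there are no logarithmic subdivergences, because $lD$ is not an even integer for $0<l<L$. For $L=7$ we also assume that subdivergences, including evanescent ones, cancel in the sum over diagrams, as expected from finiteness through six loops.

\section{Parameterization of the vacuum integrands}

Consider a cut $\gamma$ of an $L$-loop vacuum diagram. It is a product of trees, summed over the 256 states of each cut line. Let $\langle O\rangle$ be its value with an operator $O$ inserted on these states. The supercharges $Q^e_\alpha$ on the line $e$ obey $\{Q^e_\alpha,Q^e_\beta\}=(\Gamma\cdot\ell_e)_{\alpha\beta}$. The operations
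\begin{equation}
\delta_\alpha O=\sum_e[Q^e_\alpha,O\}
\end{equation}
are 32 anticommuting derivations, and supersymmetry of the trees gives $\langle\delta_\alpha O\rangle=0$.

Choose two cut lines with $\ell_e\cdot\ell_f\ne0$, and set
\begin{equation}\label{defW}
\Omega_{ef}=\frac{(-1)^{F_e+F_f}}{256^2\,(2\ell_e\cdot\ell_f)^8},\qquad W_\gamma=\langle\Omega_{ef}\rangle .
\end{equation}
This does not depend on the pair. Indeed, the operators $\vartheta=(\Gamma\cdot(\ell_e+\ell_f))^{-1}(Q^e+Q^f)$ satisfy $\delta_\alpha\vartheta^\beta=\delta^\beta_\alpha$. They generate the Clifford algebra of all operators on the two lines. Their antisymmetrised product is therefore a fixed multiple of $(-1)^{F_e+F_f}\det(\Gamma\cdot(\ell_e+\ell_f))^{-1/2}$, that is, of $\Omega_{ef}$. So $\delta^{32}\Omega_{ef}$ is the same non-zero number for every pair. Integrating by parts 32 times gives
\begin{equation}\label{swap}
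\langle\Omega_{ef}\;\delta^{32}\Omega_{e'f'}\rangle=\langle(\delta^{32}\Omega_{ef})\,\Omega_{e'f'}\rangle ,
\end{equation}
which proves the claim.

Thus $W_\gamma$ is the vacuum cut with its 32 fermion zero modes removed. The device is that of the modified traces of~\cite{GPT}. The resulting object is a gravitational counterpart of the $f$-function of planar super-Yang-Mills theory~\cite{EHKS}.

Opening the lines $e$ and $f$ turns $\gamma$ into a cut of a forward four-point amplitude. If four lines divide $\gamma$ into two parts $\gamma_1$ and $\gamma_2$, we may also sew two of these lines and put $\Omega$ on the other two. These operations give
\begin{equation}\label{rules}
W_\gamma=s^{-4}\,\cI_{L-2}(s,0)\big|_{\rm cut},\qquad W_\gamma=\cI_{\gamma_1}\,\cI_{\gamma_2}.
\end{equation}

A cut vanishes if it contains a loop subdiagram with at most three legs. The null momenta of the legs are then mutually orthogonal, so at least eight supercharges annihilate the states on all the legs. One of these, $\epsilon\cdot Q$, acts non-trivially on an internal line. The identity on that line is then an anticommutator $\{\epsilon\cdot Q,\eta\cdot Q\}$, and the Ward identity of the subdiagram gives zero.

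We now show that for $5\le L\le9$ the $W_\gamma$ are the cuts of a local integrand. They are compatible under taking residues, because the trees factorise. Starting from the maximal cuts, subtract from $W_\gamma$ the contribution of the graphs with more propagators. The remainder is a rational function of the scalar products $\ell_i\cdot\ell_j$ with no propagator pole. By~(\ref{defW}) its denominator divides a power of $\ell_e\cdot\ell_f$, for every admissible pair.

The cut conditions are linear in the scalar products, and they leave at least
\begin{equation}
\tfrac12L(L+1)-(3L-3)=\tfrac12(L-2)(L-3)\ge3
\end{equation}
of them independent. Two of the products $\ell_e\cdot\ell_f$ are therefore not proportional, and the remainder is a polynomial. Hence
\begin{equation}\label{local}
W_L=\sum_G\frac1{|{\rm Aut}\,G|}\,\frac{N_G}{\prod_ex_e},\qquad x_e=\ell_e^2 .
\end{equation}
By~(\ref{rules}), $W_L$ has degree $-2L-14$, so the numerator of a cubic graph has degree $4L-20$.

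At five loops the numerators are constants and there are no contact terms. A triangle-free cubic graph with eight vertices contains a box, so the cut $\cI_1\times\cI_1$ fixes everything:
\begin{equation}\label{W5}
W_5=\tfrac1{48}\,{\rm Cube}+\tfrac1{16}\,M_8 .
\end{equation}
This is the combination in~(\ref{known5}).

At four loops a maximal cut leaves one invariant, and a pole survives. Label the momenta of the complete bipartite graph $K_{3,3}$ by $p_{ia}$, with vanishing row and column sums. The cut $\cI_0\times\cI_1$ gives
\begin{equation}\label{W4}
N_{K_{3,3}}=\sigma^{-2},\qquad \sigma=p_{11}\cdot p_{22}-p_{12}\cdot p_{21}.
\end{equation}

\section{Parameterization of the six-loop vacuum integrand}

The cubic graphs that contain a box are fixed by the cut $\cI_1\times\cI_2$. They are necklaces, whose beads are joined by pairs of lines of total momentum $q$. A bead is either a rung $R$, or a crossed box $X$ whose incoming lines enter at opposite corners. There are four necklaces: the two closures of $R^5$ (the pentagonal prism and $M_{10}$), $R^3X$ and $RX^2$. On this cut each has numerator $(q^2)^2$.

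The only cubic graph with ten vertices and no cycle shorter than five is the Petersen graph. Contracting three suitable lines $i=1,2,3$ turns it into $K_{3,4}$, with momenta $p_{iA}$, $A=1,\dots,4$. Put $s_{i\mu}=(p_{i\mu}+p_{i4})^2$ for $\mu=1,2,3$, with labels such that $s_{ii}$ is the inverse propagator of the line $i$. Define
\begin{equation}
n_P=\tfrac12\,(s_{12}+s_{23}+s_{31}-s_{21}-s_{32}-s_{13}).
\end{equation}
The loop momenta of this graph form the representation $\Lambda^2{\bf 4}$ of its symmetry group $S_5$. There is only one quadratic form on $\Lambda^2{\bf 4}$ that transforms by the sign of $S_4$, namely the Pfaffian. So $n_P$ is a multiple of the Pfaffian, and $n_P^2$ has the full symmetry of the graph.

We claim that
\begin{equation}\label{W6}\begin{split}
W_6={}&(q^2)^2\Big(\tfrac1{20}\,{\rm Prism}+\tfrac1{20}\,M_{10}+\tfrac14\,R^3X\Big)
+\tfrac18\Big(q^2-\tfrac12x-\tfrac12x'\Big)^2RX^2\\
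&+\tfrac1{120}\,n_P^2\,{\rm Petersen}-\tfrac14\,G_1-\tfrac14\,G_2-\tfrac16\,G_3 .
\end{split}\end{equation}
Here $x,x'$ belong to the two lines joining the crossed boxes. The graph $G_1$ is the Petersen graph with two adjacent lines contracted. In $G_2$ the contracted lines are non-adjacent sides of one pentagon. The graph $G_3$ is the cube with a long diagonal added. Their symmetry groups have orders $4$, $2$ and $12$, so the claimed numerators are $N_1=-1$, $N_2=-\frac12$ and $N_3=-2$.

We first list the possible contact terms. By the degree count, at most two lines are contracted. Every cycle must have at least five legs, since all cuts containing a cycle with fewer legs are already reproduced. Delete the non-cubic vertices. What is left has no cycle shorter than five, and in it two neighbours of the same quartic vertex are never adjacent. The cases are as follows.
\begin{itemize}
\item One quartic vertex leaves eight vertices and ten lines. This is a tetrahedron with the four lines of a four-cycle subdivided, so the graph is the Petersen graph with one line contracted.
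\item One quintic vertex leaves seven vertices and eight lines. These form three paths of lengths $2,3,3$ with common ends, giving $G_1$.
\item Two adjacent quartic vertices leave six vertices and six lines. These form a pentagon with a tail or a hexagon, giving $G_2$ or $G_3$.
\item Two non-adjacent quartic vertices leave a tree with six vertices, none of them bivalent. This gives the Petersen graph with the lines $1$ and $2$ contracted, which we call $G_4$.
\end{itemize}

For ten-dimensional momenta, the three-point tree, ${\bf R}^4$ and $\Omega$ each factorise into two Yang-Mills copies. The argument of the previous section applies to each copy. A cut made of three- and four-point trees is therefore, up to a sign, the square of a polynomial divided by one factor $stu$ for each four-point tree.

With the line $1$ contracted, this means that the cut equals $\sum_\mu n_\mu^2/s_{1\mu}$, with linear $n_\mu$ that sum to zero. The channels $\mu=2,3$ are graphs $RX^2$, so
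\begin{equation}
n_2=s_{32}+c\,s_{12},\qquad n_3=\pm s_{23}+c's_{13}.
\end{equation}
At $s_{11}=0$, $n_1^2$ must be invariant under the cyclic symmetry of the Petersen graph. This forces the lower sign and $c'-c=1$. The shift $n_\mu\to n_\mu+\lambda s_{1\mu}$ does not change the cut, so we may take $c'=-c=\frac12$. This gives the $RX^2$ and Petersen numerators in~(\ref{W6}).

With two quartic vertices, whose inverse propagators are $s_\mu$ and $t_\nu$, nine cubic graphs contribute. Suppose that the square roots of their numerators obey
\begin{equation}
\sum_\nu n_{\mu\nu}=\alpha\,s_\mu,\qquad \sum_\mu n_{\mu\nu}=\beta\,t_\nu .
\end{equation}
Then $n'_{\mu\nu}=n_{\mu\nu}-\frac13(\alpha s_\mu+\beta t_\nu)$ has vanishing row and column sums, and
\begin{equation}
\sum_{\mu,\nu}\frac{(n'_{\mu\nu})^2}{s_\mu t_\nu}=\sum_{\mu,\nu}\frac{n_{\mu\nu}^2}{s_\mu t_\nu}-2\alpha\beta
\end{equation}
has the required square form. No other constant works. If two squares differed by a non-zero multiple of $\prod_\mu s_\mu t_\mu$, both would depend on the $s_\mu$ and $t_\nu$ alone, which is not the case here. So the contact numerator is $-2\alpha\beta$, as in the generalised double copy~\cite{GDC}.

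For $G_4$ the sums vanish, by the relation $n_1+n_2+n_3=0$ and its images, so there is no contact term. For $G_3$, let $p_\mu$ be the cube momenta leaving one end of the diagonal and $r_\nu$ those entering the other end, labelled by direction. With $m_{\mu\nu}=2p_\mu\cdot r_\nu$, the cut conditions give
\begin{equation}
s_\mu=-\sum_\nu m_{\mu\nu},\quad t_\nu=-\sum_\mu m_{\mu\nu},\quad
n_{\mu\nu}=m_{\nu\mu}+\delta_{\mu\nu}(s_\mu+t_\mu).
\end{equation}
The diagonal entries are graphs $RX^2$ and the others are $R^3X$. Thus $\alpha=\beta=1$ and $N_3=-2$.

The graphs $G_1$ and $G_2$ are fixed by a five-line cut with a one-loop amplitude on each side. Call its momenta $k_1,\dots,k_5$. On the right we take the pentagon $(12345)$ on shell, with momentum $\ell'$ flowing from leg $5$ to leg $1$. On the left, $\ell$ is the loop momentum following leg $5$.

The one-loop five-point integrand consists of scalar boxes and of pentagons with quadratic numerators, whose leading term does not depend on the ordering~\cite{MS}. It therefore falls as $\ell^{-8}$, and its triple cuts vanish at large $\ell$. Take the triple cut with corners $\{1,3\}$, $\{2,4\}$, $\{5\}$, and put $y=2\ell\cdot\ell'$ and $y_i=2\ell\cdot k_i$. The orderings $(13245)$, $(13425)$, $(31245)$, $(31425)$ give the graphs $R^3X$, $RX^2$, $RX^2$ and Petersen. At large $\ell$ we find
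\begin{equation}
0=N_2+\frac{y^2-(y-\frac12y_1)^2-(y-\frac12y_2)^2+(y-\frac12y_1-\frac12y_2)^2}{y_1y_2}=N_2+\frac12 .
\end{equation}

Now leave the left loop uncut. Its twelve pentagons give one prism, five $R^3X$, five $RX^2$ and one Petersen graph. There are five triangles of each of the types $G_1$ and $G_2$. The coefficient of $\ell^{-6}$ must vanish:
\begin{equation}
1+5+\tfrac54+\tfrac14+5N_1+5N_2=0 .
\end{equation}
Hence $N_1=-1$, which completes the derivation of~(\ref{W6}).

\section{Soft behaviour of the vacuum integrands}

Let $\cS$ delete one line of a vacuum graph, set its momentum to zero, and sum over the choice of line. Define
\begin{equation}
J^{\mu\nu}=\sum_i\ell_i^\mu\partial_i^\nu,\qquad J=J^\mu{}_\mu,\qquad
\cC=\sum_{i,j}\ell_i^\mu\ell_j^\nu\,\partial_{j\mu}\partial_{i\nu}.
\end{equation}
We will show that, on every cut and for $4\le L\le8$,
\begin{equation}\label{soft}
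\cS W_{L+1}=\big(\tfrac12\,\cC+c_L\big)W_L,\qquad c_L=-L^2+14L-149 .
\end{equation}
This is the analogue of the soft rule for $f$-graphs~\cite{Cusp}. As in~\cite{Sen}, we obtain the soft limit from covariance in a slowly varying background.

To add a cut line of null momentum $w$ to $\gamma$, evaluate the trees of $\gamma$ in a classical background of waves with momenta $\pm w$. Keep the bilinear term and take its supertrace over the states of the wave, which we denote by a bar. As $w\to0$, the poles $1/(w\cdot\ell_e)$ combine into derivatives of $\delta(x_e)$. These are the cuts of the doubled propagators in $\cS W_{L+1}$.

We therefore integrate against a test function $\varphi$ of the cut momenta. We let $\varphi$ depend only on the ten components of each momentum that are conserved in the wave, so that $w\cdot\partial_i\varphi=0$. Nothing is lost by this restriction. The limit does not depend on $w$, by~(\ref{local}). Moreover, for $L\le9$ any plane wave $\exp(i\sum_iy_i\cdot\ell_i)$ is admissible for a suitable complex null $w$.

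Together with the removal of the redundant momentum delta function, $\Omega$ is a Faddeev-Popov factor for the group of supertranslations. The supertrace over the wave preserves this group. As in~(\ref{swap}), we may replace $\Omega$ by any insertion whose integral over the group is one, and we choose an insertion adapted to the background.

Regard the background as a solution in on-shell superspace~\cite{Superspace}, in light-cone gauge. Label each point by the rigid supertranslation $z$ that carries the origin to it. In normal coordinates centred at $z$, the background differs from flat superspace only by the four-form, gravitino and Riemann curvatures. These are of order $w$, $w^{3/2}$ and $w^2$.

Let $\Omega_z$ be the flat Faddeev-Popov factor written in these coordinates. Up to curvatures, moving the centre by $dz$ is a flat supertranslation by $dz^ME_M{}^A$, together with a Lorentz rotation that leaves $\Omega$ invariant. After correcting $\Omega_z$ by curvature terms we therefore have
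\begin{equation}
\int dz\,E(z)\,\Omega_z=1,\qquad E={\rm sdet}\,E_M{}^A .
\end{equation}
So $E(0)\,\Omega_0$ is an admissible insertion.

In the same coordinates the trees are the flat ones, up to curvatures. The conserved momenta are $e_\mu{}^a\ell_a$, up to gravitino and spin-connection terms. All these corrections vanish with $w$, and we obtain
\begin{equation}\label{universal}
\int\varphi(\ell)\;\cS W_{L+1}\;\propto\;\int\overline{E\,\varphi(e\,\ell)}\;W_L .
\end{equation}
Here $E$ and the vielbein $e$ are those of the wave at the origin. They depend neither on $L$ nor on $\gamma$.

Expanding~(\ref{universal}) gives an operator of second order in $J^{\mu\nu}$. Its leading part is fixed by the graviton polarisation sum, which projects on traceless tensors in the nine transverse directions. Now $J^{\mu\nu}w_\nu$ annihilates $\varphi$, and $J^{[\mu\nu]}$ annihilates $W_L$. The transverse sums may therefore be extended to eleven dimensions, at the cost of terms linear in $J^{\mu\nu}$. Transverse rotations and boosts reduce all linear terms to the trace $J$. The operator acting on $\varphi$ is thus
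\begin{equation}
a_2\big(J^{\mu\nu}J_{\nu\mu}-\tfrac19J^2\big)+a_1J+a_0 ,
\end{equation}
with constants that do not depend on $L$.

Integration by parts replaces $J^{\mu\nu}$ by $-J^{\mu\nu}-L\eta^{\mu\nu}$. We also have $J^{\mu\nu}J_{\nu\mu}=\cC+11J$ and $JW_L=-(2L+14)W_L$. The coefficient of $L^2$ is then $a_2(11-4-9)$, so
\begin{equation}\label{form}
\cS W_{L+1}=\big(a_2\,(\cC-2L^2)+b_1L+b_0\big)W_L .
\end{equation}

We fix the three constants on two maximal cuts. On such a cut we drop every term in which a propagator is cancelled. For a cubic graph,
\begin{equation}\label{Ccubic}
\tfrac12\,\cC\,\frac1{\prod x}=\Big(21(L-1)+{\sum_{e<f}}'\,\frac{(2\ell_e\cdot\ell_f)^2}{x_ex_f}\Big)\frac1{\prod x},
\end{equation}
where the sum is over non-adjacent pairs of lines. The constant collects $3$ from each line and $2$ from each adjacent pair.

For $L=4$ we use~(\ref{W4}). Each of the 18 non-adjacent pairs of $K_{3,3}$ has $2\ell_e\cdot\ell_f=\pm\sigma+\frac12(x_e+x_f)$, up to other inverse propagators. The terms $\sigma/x_e$ cancel among the four partners of each line, and each pair leaves a constant $\frac12$. The terms of $\frac12\cC$ with one derivative on $\sigma^{-2}$ give $4$ for each of the nine lines. Those with two derivatives on it give $1$. Hence
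\begin{equation}
\tfrac12\,\cC\,\frac1{\sigma^2\prod x}=\Big({\sum_{e<f}}'\frac1{x_ex_f}+\frac{63+9+36+1}{\sigma^2}\Big)\frac1{\prod x}.
\end{equation}
Joining any such pair by a new line gives $M_8$, so the first term is exactly $\cS W_5$. Therefore $a_2=\frac12$ and $c_4=-109$.

For $L=5$ we use the cube. Write each momentum as a difference of variables $v_{\pm1},v_{\pm2},v_{\pm3}$ attached to the faces, and put $T_\mu=(v_\mu-v_{-\mu})^2$. Take $\ell_e=v_1-v_2$. Joining $e$ to a non-adjacent line $f$ gives a graph of~(\ref{W6}) with numerator $n^2$. Up to other inverse propagators, the three types of pair are
\begin{equation}
\begin{array}{c|c|c|c|c}
\ell_f&\text{pairs}&\text{graph}&2\ell_e\cdot\ell_f&n\\\hline
v_2-v_{-1}&12&{\rm Prism}&T_1-x_e-x_f&T_1\\
v_{-1}-v_3&24&R^3X&-T_1&T_1\\
v_{-1}-v_{-2}&6&RX^2&-T_1-T_2&x_e+x_f-T_1-T_2
\end{array}
\end{equation}
In the difference between~(\ref{Ccubic}) and $\cS W_6$, the terms $T_\mu/x_e$ cancel between the first and third rows. These rows leave the constant $12\times2-6\times2=12$. The four long diagonals give graphs $G_3$ and add $-4N_3=8$. So $c_5=-(84+12+8)=-104$. The values of $c_4$ and $c_5$ fix $b_1$ and $b_0$ in~(\ref{form}), and give~(\ref{soft}).

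As a check, the same count on $M_8$ involves the Petersen graph and $G_2$. It gives $84+16-8N_2=104$ again.

\section{The divergences at five, six and seven loops}

By~(\ref{rules}), $\cI_L(s,0)/s^4$ is obtained by opening two lines of $W_{L+2}$ in all ordered and oriented ways. Its divergence comes from the region where the other $L$ loops are hard. The coefficient of $\log\Lambda$ in that region is a two-loop integrand in the soft momenta $w,w'$, of degree $-4$, with at most three simple propagators. Any numerator is then a sum of inverse propagators. After relabelling, this integrand is $\rho/(w^2w'^2)$ for some number $\rho$.

Opening its two lines gives $\cI_L(s,0)|_{\log\Lambda}=8\rho\,s^4$. The coefficient of $(s^2+t^2+u^2)^2$ is therefore $2\rho$. Applying $\cS$ instead gives $2\rho/w^2$. So we can read off the divergence from $\cS W_{L+2}$, in the region where one loop $w$ is soft.

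In this region $W_{L+1}$ tends to $F/w^2$, with $F=\cS W_{L+1}$. The operator $\cC$ preserves the degree in $w$, and
\begin{equation}
\tfrac12\,\cC\,\frac F{w^2}=\frac{(\frac12\cC+3)F}{w^2}-2\sum_j\frac{(w\cdot\ell_j)\,w\cdot\partial_jF}{(w^2)^2}.
\end{equation}
By~(\ref{ibp}), the last term contributes $2L[F]/w^2$, and $[\cC F]=LD(L+D)[F]$. We now use~(\ref{soft}) twice, with $LD=2L+14$:
\begin{align}
2\rho&=\big(\tfrac12LD(L+D)+2L+3+c_{L+1}\big)[\cS W_{L+1}]
=\frac{23L^2-105L+98}{L}\,[\cS W_{L+1}],\label{step1}\\
[\cS W_{L+1}]&=\big(\tfrac12LD(L+D)+c_L\big)[W_L]
=\frac{(L-1)(23L-98)}{L}\,[W_L].\label{step2}
\end{align}
The product of these two relations is~(\ref{main}).

At four loops,~(\ref{step1}) gives $\frac{23}2[\cS W_5]$. By~(\ref{W5}), the three graphs in $\cS W_5$ have weights $\frac{12}{48}$, $\frac8{16}$ and $\frac4{16}$. This is~(\ref{known4}). At five loops,
\begin{equation}
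P_5=\frac{148}5\times\frac{68}5=\frac{16\times629}{25},
\end{equation}
which is~(\ref{known5}). The factor $148/5$ contains $c_6$, which was not fixed on any cut. This agreement tests the $L$-dependence predicted by~(\ref{form}).

At six loops, in $D=13/3$, we obtain
\begin{equation}\label{six}
\cI_6\big|_{\log\Lambda}=\frac{14800}{9}\,(s^2+t^2+u^2)^2\,[W_6],
\end{equation}
with $W_6$ given by~(\ref{W6}). The terms of $W_6$ have both signs. To show that no integration-by-parts or symmetry identity reduces $[W_6]$ to zero, we integrate over the maximal cut of the prism, to which no other graph contributes.

Let $k_i$ be the five rung momenta, and write $(k_i+k_{i+1})^2=1/(\xi_i\xi_{i+2})$. On the cut, the Gram determinant of the loop momenta is proportional to
\begin{equation}
B=\frac{q^2\,(4+q^2h)}{\prod_i\xi_i^2},\qquad
h=\sum_{i=1}^5\big(\xi_i^2-2\xi_i\xi_{i+1}+2\xi_i\xi_{i+2}\big).
\end{equation}
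The measure on the scalar products is $|B|^{(D-7)/2}=|B|^{-4/3}$~\cite{Baikov}. We integrate over the chamber $\xi_i>0$, $-4/h<q^2<0$. It has the symmetry of the prism, and $B$ vanishes on its boundary. Up to a positive constant and the overall scale, the integral of $(q^2)^2$ is
\begin{equation}\label{cutint}
\frac{\Gamma(\frac53)\,\Gamma(-\frac13)}{\Gamma(\frac43)}
\int_{\xi_i>0}d^5\xi\;\delta\Big(1-\sum_i\xi_i\Big)\,h^{-5/3}\prod_i\xi_i^{-1/3}.
\end{equation}

The form $h$ is Horn's copositive form. By symmetry we may suppose that $\xi_2$ is the largest variable and that $\xi_1\ge\xi_3$. Then every term in
\begin{equation}
h=(\xi_1-\xi_2+\xi_3-\xi_4+\xi_5)^2+4\xi_1\xi_4+4\xi_5(\xi_2-\xi_1)
\end{equation}
is non-negative, and $h$ vanishes only on the segment $\xi_4=\xi_5=0$, $\xi_1+\xi_3=\xi_2$. Near this segment, and near its end $\xi_3=0$, the region $h<\varepsilon^2$ has weighted measure of order $\varepsilon^{11/3}$. This beats $h^{-5/3}\sim\varepsilon^{-10/3}$, so~(\ref{cutint}) is finite and non-zero.

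All the boundary exponents are non-integers, and other numerators or doubled propagators shift them by integers. The cut integral is therefore defined by analytic continuation on every term of an integration-by-parts identity, and it annihilates total derivatives. So $[W_6]$ is a non-trivial combination of master integrals. The six-loop amplitude diverges in $D=13/3$ unless these integrals satisfy an accidental numerical relation, which we have not excluded.

At seven loops, in four dimensions,~(\ref{main}) reads
\begin{equation}\label{seven}
\cI_7\big|_{\log\Lambda}=3780\,(s^2+t^2+u^2)^2\,[W_7].
\end{equation}
The cubic graphs of $W_7$ have numerators of degree eight, so a contact graph has at most four contracted lines. If it has no quartic vertex, it has at least six cubic vertices, and at most ten line ends on its other vertices. Two of its cubic vertices are then adjacent. Every graph of $W_7$ therefore appears in a cut $\cI_0\times\cI_4$, and $W_7$ is completely determined by the known four-loop integrand~\cite{Bern4L}.

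We conclude that the seven-loop divergence proposed in~\cite{Vanhove} is present if and only if $[W_7]\neq0$. Deciding this requires no amplitude beyond four loops. We have not evaluated this integral.

The factor $E$ in~(\ref{universal}) suggests that the counterterm is the volume of superspace, as also proposed in~\cite{Vanhove}. That reading of~(\ref{seven}) would conflict with~\cite{BHSV}, where the four-dimensional volume was found to vanish. Our derivation uses $E$ only to second order in a plane wave, and fixes its contribution on explicit cuts. We have not computed the volume at quartic order, and we leave this comparison open.

\begin{thebibliography}{99}
\bibitem{BDDPR} Z.~Bern, L.~J.~Dixon, D.~C.~Dunbar, M.~Perelstein and J.~S.~Rozowsky, hep-th/9802162.
\bibitem{Bern3L} Z.~Bern, J.~J.~Carrasco, L.~J.~Dixon, H.~Johansson, D.~A.~Kosower and R.~Roiban, hep-th/0702112.
\bibitem{Bern4L} Z.~Bern, J.~J.~Carrasco, L.~J.~Dixon, H.~Johansson and R.~Roiban, arXiv:0905.2326; arXiv:1201.5366.
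\bibitem{Bern5L} Z.~Bern, J.~J.~Carrasco, W.-M.~Chen, A.~Edison, H.~Johansson, J.~Parra-Martinez, R.~Roiban and M.~Zeng, arXiv:1804.09311.
\bibitem{Vanhove} P.~Vanhove, arXiv:1004.1392.
\bibitem{BG} J.~Bj\"ornsson and M.~B.~Green, arXiv:1004.2692.
\bibitem{Beisert} N.~Beisert, H.~Elvang, D.~Z.~Freedman, M.~Kiermaier, A.~Morales and S.~Stieberger, arXiv:1009.1643.
\bibitem{BHSV} G.~Bossard, P.~S.~Howe, K.~S.~Stelle and P.~Vanhove, arXiv:1105.6087.
\bibitem{Review} Z.~Bern, J.~J.~Carrasco, M.~Chiodaroli, H.~Johansson and R.~Roiban, arXiv:2304.07392.
\bibitem{BEPZ} Z.~Bern, M.~Enciso, J.~Parra-Martinez and M.~Zeng, arXiv:1703.08927.
\bibitem{MaxCut} Z.~Bern, J.~J.~Carrasco, H.~Johansson and D.~A.~Kosower, arXiv:0705.1864.
\bibitem{CaronHuot} S.~Caron-Huot, arXiv:1007.3224.
\bibitem{GPT} N.~Geer, B.~Patureau-Mirand and V.~Turaev, arXiv:0711.4229.
\bibitem{EHKS} B.~Eden, P.~Heslop, G.~P.~Korchemsky and E.~Sokatchev, arXiv:1108.3557; arXiv:1201.5329.
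\bibitem{GDC} Z.~Bern, J.~J.~Carrasco, W.-M.~Chen, H.~Johansson and R.~Roiban, arXiv:1701.02519.
\bibitem{MS} C.~R.~Mafra and O.~Schlotterer, arXiv:1410.0668.
\bibitem{Cusp} S.~He, C.~Shi, Y.~Tang and Y.-Q.~Zhang, arXiv:2410.09859.
\bibitem{Sen} A.~Sen, arXiv:1703.00024; A.~Laddha and A.~Sen, arXiv:1706.00759.
\bibitem{Superspace} E.~Cremmer and S.~Ferrara, Phys.\ Lett.\ B {\bf 91} (1980) 61; L.~Brink and P.~S.~Howe, Phys.\ Lett.\ B {\bf 91} (1980) 384.
\bibitem{Baikov} P.~A.~Baikov, hep-ph/9611449.
\end{thebibliography}

\end{document}
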